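\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lema}[thm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EC}{\widehat{\mathbb{C}}}
\newcommand{\MA}{\mathcal{A}}
\newcommand{\MG}{\mathcal{G}}
\newcommand{\ii}{\textup{i}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[Carpet Julia sets with positive area]{A short construction of Sierpi\'{n}ski carpet Julia sets with positive area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of the theorem of Fu and Yang that a rational map with a Cremer fixed point, with a Siegel disk, or with infinitely many renormalizations can have a Sierpi\'{n}ski carpet Julia set of positive area. Our maps have two independent quadratic-like restrictions, one supplying the area and the other the Fatou set. The carpet property is obtained from normal families and Baire's theorem, without puzzles or the structure theory of irrationally indifferent attractors. The same family contains carpets of zero area and Hausdorff dimension two.
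\end{abstract}


\maketitle

\section{Introduction}

A \emph{Sierpi\'{n}ski carpet} is a nowhere dense, locally connected continuum in the Riemann sphere $\EC$ whose complementary components are Jordan domains with pairwise disjoint closures \cite{Wh58}. Milnor and Tan Lei showed that the Julia set of a rational map can be a carpet \cite[Appendix F]{Mi93}, and Devaney, Look and Uminsky found many examples among the McMullen maps $z^n+\lambda/z^m$ \cite{DLU05}. These examples have zero area, a property which matters in the rigidity theory of carpets \cite{BLM16}. The purpose of this paper is to give a simpler proof of the main theorem of \cite{FY20}.

\begin{thmx}[Fu--Yang]\label{thm:area}
For each of the following properties, some rational map with that property has a Julia set which is a Sierpi\'{n}ski carpet of positive area: having a Cremer fixed point; having a Siegel disk; being infinitely renormalizable.
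\end{thmx}

Fu and Yang's idea, which we keep, is to realize a quadratic Julia set of positive area \cite{BC12} as a small Julia set of a rational map. The work lies in making the large Julia set a carpet. They use McMullen maps in which the small Julia set touches the boundary of the immediate basin of infinity. They therefore need to know that this boundary is a Jordan curve, which was proved with Yoccoz puzzles in \cite{QWY12}; where the contact occurs \cite{St06}, \cite{QWY12}; and that the post-critical set avoids the contact point \cite{IS08}. In the Siegel case they also need the description of high type Siegel disks and their hairy post-critical sets \cite{Ch17}, \cite{SY18}, and the fact that it applies to the examples of \cite{BC12}. Hairy Siegel disks are still the tool in the recent construction of transcendental carpets with Siegel disks \cite{SuY26}.

We avoid these steps by making two changes. The first is to take the Siegel disk from a second quadratic polynomial, of which nothing is required concerning area.

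\begin{defi}
A non-empty open subset of $\EC$ is \emph{sparse} if its components are Jordan domains with pairwise disjoint closures and, for each $\varepsilon>0$, only finitely many of them have spherical diameter greater than $\varepsilon$.
\end{defi}

\begin{thmx}\label{thm:siegel}
There is $\alpha\in\R$ such that $P_\alpha(z)=e^{2\pi\ii\alpha}z+z^2$ has a Siegel disk centered at $0$ and the interior of its filled Julia set is sparse.
\end{thmx}

This statement is implicit in \cite{FY20}, where it rests on \cite{Ch17} and \cite{SY18}. Our proof needs no control of the post-critical set. It follows the perturbation scheme by which Avila, Buff and Ch\'{e}ritat produced smooth Siegel disks (\cite{Av03}, \cite{ABC04}, \cite{BC07}). The additional observation is Lemma \ref{lema:limits}(b), which allows the scheme to treat all preimages of the disk at once.

The second change is to use rational maps in which every critical orbit falls into one of two disjoint small filled Julia sets. There is then no basin of infinity to study.

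\begin{thmx}\label{thm:carpet}
Suppose that the filled Julia set of $Q_c(z)=z^2+c$ is connected and has empty interior. Let $P$ be either $z\mapsto z^2$ or a polynomial $P_\alpha$ as in Theorem \ref{thm:siegel}. Then there is a rational map whose Julia set is a Sierpi\'{n}ski carpet and which has two quadratic-like restrictions, hybrid equivalent to $Q_c$ and to $P$ respectively.
\end{thmx}

Up to conjugacy, our maps are M\"{o}bius transformations composed with $z^n+z^{-n}$ for large $n$. So, unlike those of \cite{FY20}, they are not McMullen maps, and we do not estimate their degree. We find the quadratic-like restrictions by rescaling, in the manner of \cite{DH85} and \cite{Mc00}; see \cite{BM22} for such restrictions in a related family.

Theorem \ref{thm:area} follows by taking $Q_c$ from Buff and Ch\'{e}ritat's theorem. That deep result, whose own proof uses \cite{IS08}, remains the source of the area. We need only its statement, and not its Siegel case. Another choice of $Q_c$ recovers the second theorem of \cite{FY20}.

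\begin{thmx}[Fu--Yang]\label{thm:dim}
Some Sierpi\'{n}ski carpet Julia set has Hausdorff dimension two and area zero.
\end{thmx}

\section{Definitions and known results}

We write $\D_r=\{z\in\C:|z|<r\}$. The Julia set, Fatou set and $k$-th iterate of $f$ are denoted by $J(f)$, $F(f)$ and $f^{\circ k}$, and the Mandelbrot set by $M$. We freely use the classical theory in \cite{Mi06}, including Sullivan's theorem and the classification of periodic Fatou components. Whyburn's characterization will be used in its usual equivalent form.

\begin{thm}[\cite{Wh58}]\label{thm:whyburn}
The complement of a dense sparse open subset of $\EC$ is a Sierpi\'{n}ski carpet.
\end{thm}

\subsection{Quadratic-like mappings}

The following material is from \cite{DH85}. A \emph{quadratic-like mapping} is a proper holomorphic map $g:U\to V$ of degree two between Jordan domains $U\Subset V$. Its \emph{filled Julia set} $K(g)$ consists of the points which never leave $U$. It is compact, has connected complement, and is connected exactly when it contains the critical point. Every such $g$ is \emph{hybrid equivalent} to a quadratic polynomial: the two are conjugate near their filled Julia sets by a quasiconformal map $h$ with $\bar\partial h=0$ almost everywhere on $K(g)$. If $g$ is a restriction of a rational map $f$, then $\Int K(g)\subset F(f)$ and $\partial K(g)\subset J(f)$. The map $f$ is \emph{infinitely renormalizable} if infinitely many of its iterates have quadratic-like restrictions with connected filled Julia sets.

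\begin{thm}[{\cite[Chapter IV]{DH85}}]\label{thm:DH}
Let $(g_a)_{a\in\D_4}$ be an analytic family of quadratic-like mappings with critical point $0$. Suppose that $K(g_a)$ is disconnected for $|a|\geq 3$ and that $g_a(0)$ winds once around $0$ as $a$ describes $\partial\D_3$. Then for each $c\in M$ some $g_a$ is hybrid equivalent to $Q_c$.
\end{thm}

\begin{lema}\label{lema:close}
For $a\in\D_4$, say that a holomorphic function $g$ on $\D_5$ is \emph{close to} $Q_a$ if it is even and $|g-Q_a|<1/10$.
\begin{enumerate}
\item If $g$ is close to $Q_a$, then $g:\D_4\cap g^{-1}(\D_{10})\to\D_{10}$ is quadratic-like.
\item If $g_a$ is close to $Q_a$ for all $a\in\D_4$ and depends holomorphically on $a$, then for each $c\in M$ one of these restrictions is hybrid equivalent to $Q_c$.
\end{enumerate}
\end{lema}

\begin{proof}
We have $|Q_a|>12$ on $\partial\D_4$. By Rouch\'{e}'s theorem, $g$ takes each value in $\D_{11}$ exactly twice in $\D_4$. Since $g$ is even and $g(0)\in\D_{10}$, this double cover is branched exactly at $0$, and (a) follows. If $|a|\geq3$, then $|g_a(g_a(0))|>(|a|-\tfrac1{10})^2-|a|-\tfrac1{10}>4$, so $K(g_a)$ is disconnected. As $|g_a(0)-a|<1/10$, Theorem \ref{thm:DH} gives (b).
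\end{proof}

\subsection{Quadratic polynomials}

A quadratic polynomial has at most one non-repelling cycle in $\C$ \cite{DH85}. Hence, if it has a Siegel disk, all its bounded Fatou components are eventually mapped onto that disk, and if it has a Cremer point, its filled Julia set has empty interior. The interior is also empty in the infinitely renormalizable case \cite[Theorem 8.1]{Mc94}. In all three cases the filled Julia set is connected.

\begin{thm}[{\cite[Theorems 1 and 3]{BC12}}]\label{thm:BC}
There is a quadratic polynomial with a Cremer fixed point whose Julia set has positive area. There is also an infinitely renormalizable one whose Julia set has positive area.
\end{thm}

For $\alpha\in\R$, let $r(\alpha)$ be the conformal radius at $0$ of the Siegel disk of $P_\alpha$, and put $r(\alpha)=0$ if $P_\alpha$ is not linearizable at $0$. By Siegel's theorem, $r$ is not identically zero.

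\begin{thm}\label{thm:radius}
Suppose that $r(\alpha)>0$.
\begin{enumerate}
\item \textup{(Brjuno, Yoccoz; see \cite{Yo95})} The number $\alpha$ is irrational, and every holomorphic germ $e^{2\pi\ii\alpha}z+O(z^2)$ is linearizable.
\item \textup{(\cite{ABC04}; see also \cite[\S2.1]{Av03}, \cite[\S1.5]{ABC20})} For each $s\in(0,r(\alpha))$ there are real numbers $\alpha_m\to\alpha$ with $r(\alpha_m)=s$.
\end{enumerate}
\end{thm}

Part (b) is an intermediate value property of the function $r$. It is derived in about a page in \cite{Av03} from linearization theorems of Yoccoz and Risler.

\section{Siegel disks with sparse preimages}\label{sec:siegel}

In this section we prove Theorem \ref{thm:siegel}. We first label the bounded Fatou components of $P_\alpha$.

For real $\alpha$ the critical orbit of $P_\alpha$ does not contain $0$, because a post-critically finite map has no indifferent fixed point. So $P_\alpha^{\circ k}$ has $2^k$ simple zeros, and they are continuous functions of $\alpha\in\R$. Each of them is also a zero of $P_\alpha^{\circ(k+1)}$. We can therefore list the iterated preimages of $0$ as continuous functions $x_0(\alpha)=0,x_1(\alpha),x_2(\alpha),\dots$, in such a way that
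\begin{equation}\label{equ:label}
P_\alpha^{\circ k}(x_j(\alpha))=0\quad\text{if and only if}\quad j<2^k.
\end{equation}

Suppose that $r(\alpha)>0$. The critical orbit accumulates on the boundary of the Siegel disk, so it lies in the Julia set, and $P_\alpha$ maps each bounded Fatou component conformally onto its image. Thus each of these components contains exactly one $x_j(\alpha)$, and we call it $\Delta_j^\alpha$. Let $\varphi_0^\alpha:\D_{r(\alpha)}\to\Delta_0^\alpha$ be the linearizing map with $\varphi_0^\alpha(z)=z+O(z^2)$. Since $j<2^j$, we may define conformal isomorphisms
\begin{equation*}
\varphi_j^\alpha:\D_{r(\alpha)}\to\Delta_j^\alpha\quad\text{by}\quad P_\alpha^{\circ j}\circ\varphi_j^\alpha=\varphi_0^\alpha .
\end{equation*}
Then $\varphi_j^\alpha(0)=x_j(\alpha)$. All these maps take values in $K(P_\alpha)\subset\overline{\D}_2$.

\begin{lema}\label{lema:limits}
Suppose that $\alpha_m\to\alpha$ and $r(\alpha_m)\geq s>0$. Then $r(\alpha)\geq s$ and, locally uniformly on $\D_s$,
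\begin{enumerate}
\item $\varphi_j^{\alpha_m}\to\varphi_j^\alpha$ for each fixed $j$;
\item $\varphi_{j_m}^{\alpha_m}-x_{j_m}(\alpha_m)\to0$ whenever $j_m\to\infty$.
\end{enumerate}
\end{lema}

\begin{proof}
By Montel's theorem it suffices to identify the limits of convergent subsequences.

(a) A limit $g$ of $\varphi_0^{\alpha_m}$ satisfies $g(z)=z+O(z^2)$ and $P_\alpha(g(z))=g(e^{2\pi\ii\alpha}z)$. So $P_\alpha$ is linearizable and $g(\D_s)\subset\Delta_0^\alpha$. The Schwarz lemma gives $r(\alpha)\geq s$, and $g=\varphi_0^\alpha$ by uniqueness of the normalized linearization. A limit $g$ of $\varphi_j^{\alpha_m}$ now satisfies $g(0)=x_j(\alpha)$ and $P_\alpha^{\circ j}\circ g=\varphi_0^\alpha$. Since $P_\alpha^{\circ j}$ is injective near $x_j(\alpha)$, we get $g=\varphi_j^\alpha$.

(b) Assume that, along a subsequence, $\varphi_{j_m}^{\alpha_m}$ tends to a non-constant map $g$. Passing to the limit gives $|P_\alpha^{\circ k}\circ g|\leq2$ for every $k$. So the domain $g(\D_s)$ lies in a bounded Fatou component of $P_\alpha$, and there is $k$ such that
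\begin{equation*}
W:=P_\alpha^{\circ k}(g(\D_s))\subset\Delta_0^\alpha .
\end{equation*}
As $W$ is open and $P_\alpha$ acts on $\Delta_0^\alpha$ as a rotation, there are $q\geq1$ and a point $w\in W\cap P_\alpha^{\circ q}(W)$. By Hurwitz's theorem, for large $m$ the point $w$ belongs both to the Fatou component $\Omega_m:=P_{\alpha_m}^{\circ k}(\Delta_{j_m}^{\alpha_m})$ and to $P_{\alpha_m}^{\circ q}(\Omega_m)$. Thus $\Omega_m$ is periodic, so it is the Siegel disk $\Delta_0^{\alpha_m}$. The only iterated preimage of $0$ in this disk is $0$ itself. Hence \eqref{equ:label} gives $j_m<2^k$ for all large $m$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:siegel}]
Fix $\rho>0$ such that $\MA:=\{\alpha\in\R:r(\alpha)>\rho\}$ is not empty.

\smallskip
\textbf{Step 1.} \textit{A complete metric space.}
Let $E$ be the Banach space of sequences $\psi=(\psi_j)_{j\geq0}$ of continuous complex functions on $\overline{\D}_\rho$ with $\|\psi_j\|_\infty\to0$, normed by $\sup_j\|\psi_j\|_\infty$. For $\alpha\in\MA$ put
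\begin{equation*}
\Psi(\alpha):=\big(\varphi_j^\alpha|_{\overline{\D}_\rho}-x_j(\alpha)\big)_{j\geq0}.
\end{equation*}
Lemma \ref{lema:limits}(b) with $\alpha_m=\alpha$ shows that $\Psi(\alpha)\in E$. Moreover,
\begin{equation}\label{equ:cont}
\alpha_m\to\alpha\ \text{ and }\ r(\alpha_m)\geq s>\rho\quad\Longrightarrow\quad\Psi(\alpha_m)\to\Psi(\alpha)\text{ in }E.
\end{equation}
Otherwise, along a subsequence, the entries of $\Psi(\alpha_m)$ and $\Psi(\alpha)$ of some index $j_m$ would stay a definite distance apart. We may assume that $j_m$ is constant or tends to infinity, and these cases contradict parts (a) and (b) of the lemma respectively.

Let $X$ be the closure of the graph of $\Psi$ in $\R\times E$. For $(\alpha,\psi)\in X$, define $u_j:=x_j(\alpha)+\psi_j$ on $\overline{\D}_\rho$. Lemma \ref{lema:limits} with $s=\rho$ shows that $r(\alpha)\geq\rho$ and that $u_j=\varphi_j^\alpha$ on $\D_\rho$.

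\smallskip
\textbf{Step 2.} \textit{A generic point of $X$.}
For $k\geq1$, let $X_k$ be the set of $(\alpha,\psi)\in X$ such that
\begin{itemize}
\item $r(\alpha)<\rho+1/k$; and
\item $u_i(z)\neq u_j(w)$ for all $i,j\leq k$ and $z,w\in\overline{\D}_\rho$ with $|i-j|+|z-w|\geq1/k$.
\end{itemize}
The first condition is open by the first assertion of Lemma \ref{lema:limits}, and the second is open by compactness. The second holds on the whole graph of $\Psi$, since there the $u_j$ are restrictions of univalent maps with disjoint images. By Theorem \ref{thm:radius}(b), with $\rho<s<\min\{r(\alpha),\rho+1/k\}$, and by \eqref{equ:cont}, each point of the graph is a limit of points of the graph satisfying the first. So $X_k$ is open and dense in $X$.

By Baire's theorem there is a point $(\alpha,\psi)\in\bigcap_kX_k$. It satisfies $r(\alpha)=\rho$, so the domains $u_j(\D_\rho)=\Delta_j^\alpha$ are exactly the components of $\Int K(P_\alpha)$. The maps $u_j$ are continuous and injective on $\overline{\D}_\rho$, their images are pairwise disjoint, and $\diam u_j(\overline{\D}_\rho)\to0$ because $\psi\in E$. Hence $\Int K(P_\alpha)$ is sparse.
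\end{proof}

\section{Carpet Julia sets with two renormalizations}

In this section we prove Theorem \ref{thm:carpet} and deduce Theorems \ref{thm:area} and \ref{thm:dim}.

\subsection{A family with three critical values}

Let $n$ be an odd multiple of $3$, and put
\begin{equation*}
T(z):=\frac{(1+z)^n-(1-z)^n}{(1+z)^n+(1-z)^n}\quad\text{and}\quad v:=\ii\sqrt3 .
\end{equation*}
The map $z\mapsto(1+z)/(1-z)$ conjugates $T$ to $z\mapsto z^n$, so the critical values of $T$ are $\pm1$. We have $T(-z)=-T(z)$ and $T(1/z)=1/T(z)$, and $T$ fixes $0$ and $\infty$. Also $T(v)=0$, since $(1+v)^3=(1-v)^3$. For $a,b\in\D_4$ and large $n$, define
\begin{equation}\label{equ:family}
f(z):=v\,\frac{1+B}{1+A}\cdot\frac{T(z)^2+A}{1+B\,T(z)^2},\quad\text{where}\quad A=\frac{a}{v^2n^2},\quad B=\frac{v^2b}{n^2}.
\end{equation}
This is the square of $T$ followed by a M\"{o}bius map sending $1$ to $v$. Consequently:
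\begin{itemize}
\item the critical values of $f$ are $f(0)$, $f(\infty)$ and $v$, and $f(v)=f(0)$;
\item $f(\infty)$ has $n$ preimages, the poles of $T$, and $f$ has local degree two at each of them.
\end{itemize}

\begin{lema}\label{lema:family}
Let $Q_c$ and $P$ be as in Theorem \ref{thm:carpet}. For large $n$ there are $a,b\in\D_4$ such that $f$ has quadratic-like restrictions $U_0\to V_0$ and $U_\infty\to V_\infty$, with critical points $0$ and $\infty$, which are hybrid equivalent to $Q_c$ and $P$ respectively. The sets $V_0$, $V_\infty$ and $\{v\}$ are pairwise disjoint.
\end{lema}

\begin{proof}
In the coordinates $\xi=vn^2z$ and $\eta=n^2/(vz)$, the map $f$ becomes
\begin{align*}
G_{a,b}(\xi)&=\frac{1+B}{1+A}\cdot\frac{(vnt)^2+a}{1+Bt^2}, &&\text{where } t=T\big(\xi/(vn^2)\big);\\
H_{a,b}(\eta)&=\frac{1+A}{1+B}\cdot\frac{(nt/v)^2+b}{1+At^2}, &&\text{where } t=T\big(v\eta/n^2\big).
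\end{align*}
Both functions are even. As $n\to\infty$ we have $nT(z/n^2)\to z$ locally uniformly on $\C$. Therefore, uniformly for $\xi,\eta\in\D_5$ and $a,b\in\D_4$,
\begin{equation}\label{equ:limit}
G_{a,b}(\xi)\to\xi^2+a\quad\text{and}\quad H_{a,b}(\eta)\to\eta^2+b .
\end{equation}

Write $P(z)=\mu z+z^2$, and consider the equations $H_{a,b}(\eta)=\eta$ and $H_{a,b}'(\eta)=\mu$ in the unknowns $(\eta,b)$. The limiting system $\eta^2+b=\eta$, $2\eta=\mu$ does not involve $a$. It has the solution $(\mu/2,\mu/2-\mu^2/4)\in\D_1\times\D_1$, with Jacobian determinant $-2$. By \eqref{equ:limit} and the implicit function theorem, for large $n$ the equations have a solution $(\eta(a),b(a))\in\D_1\times\D_1$ which is holomorphic in $a\in\D_4$.

For large $n$, Lemma \ref{lema:close}(b) applies to the family $G_{a,b(a)}$. Fix $a$ for which its restriction is hybrid equivalent to $Q_c$, and put $b=b(a)$. By Lemma \ref{lema:close}(a), $H_{a,b}$ also has a quadratic-like restriction, with the fixed point $\eta(a)$ of multiplier $\mu$. This point is critical if $\mu=0$, and is otherwise the center of a Siegel disk by Theorem \ref{thm:radius}(a). An orientation-preserving conjugacy preserves critical points, Siegel disks and their rotation numbers. So a quadratic polynomial hybrid equivalent to this restriction has a fixed point of multiplier $\mu$, and is thus affinely conjugate to $P$.

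Finally, the disks $V_0=\{|\xi|<10\}$ and $V_\infty=\{|\eta|<10\}$ shrink to $z=0$ and $z=\infty$ as $n\to\infty$. This gives the last assertion.
\end{proof}

\subsection{The carpet property}

\begin{proof}[Proof of Theorem \ref{thm:carpet}]
Take $f$ from Lemma \ref{lema:family}, and let $K_0$ and $K_\infty$ be the filled Julia sets of the two restrictions. Then $K_0$ has empty interior and $\Int K_\infty$ is sparse. Since $f(v)=f(0)\in K_0\subset J(f)$ and $f(\infty)\in K_\infty$, the compact set
\begin{equation*}
S:=K_0\cup K_\infty\cup\{v\}
\end{equation*}
is forward invariant, contains all critical values, and satisfies $S\cap F(f)=\Int K_\infty$. Its complement is connected.

\smallskip
\textbf{Step 1.} \textit{Every Fatou component is eventually mapped into $K_\infty$.}
By Sullivan's theorem it is enough to show that each periodic component $\Omega$ lies in $K_\infty$. If it does not, then its cycle is disjoint from $S$, because $\Int K_\infty$ is a forward invariant union of Fatou components. The cycle thus contains no critical value, and is neither attracting nor parabolic. So $\Omega$ is a rotation domain, and $\partial\Omega$ lies in the post-critical set, hence in $S$. Then $\Omega$ is open and closed in $\EC\setminus S$, so $\Omega=\EC\setminus S$. This makes $v$ an isolated point of $J(f)$, which is impossible.

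\smallskip
\textbf{Step 2.} \textit{The Fatou components are Jordan domains with disjoint closures.}
The only critical value in $V_\infty$ is $f(\infty)$. Hence $f^{-1}(V_\infty)$ consists of $n$ disjoint disks $W_0=U_\infty,W_1,\dots,W_{n-1}$, each a double cover of $V_\infty$ branched over $f(\infty)$. Choose conformal isomorphisms $\sigma_i:U_\infty\to W_i$ with $f\circ\sigma_i=f$. For $i\geq1$ the disk $W_i$ is disjoint from $S$, since $K_\infty\subset W_0$ and $f(K_0\cup\{v\})\subset V_0$. So all branches of $f^{-k}$ are defined and univalent on $W_i$. Let $\MG$ consist of the identity of $U_\infty$ and all the univalent maps
\begin{equation*}
g=\tau\circ\sigma_i,\quad\text{where } i\geq1,\ k\geq0 \text{ and } \tau \text{ is a branch of } f^{-k}\text{ on } W_i .
\end{equation*}

The orbit of a point $z$ first enters $K_\infty$ at time $k+1$ if and only if $f^{\circ k}(z)\in\sigma_i(K_\infty)$ for some $i\geq1$. In that case $z$ determines $k$, $i$ and the branch $\tau$ with $\tau(f^{\circ k}(z))=z$. So the sets $g(K_\infty)$, $g\in\MG$, are pairwise disjoint, and by Step 1 they cover $F(f)$. Since $f^{\circ(k+1)}\circ\tau\circ\sigma_i=f$, we have $g(x)\in F(f)$ if and only if $x\in F(f)$. The Fatou components are therefore the sets $g(D)$, where $g\in\MG$ and $D$ is a component of $\Int K_\infty$. They are Jordan domains with pairwise disjoint closures.

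\smallskip
\textbf{Step 3.} \textit{The diameters tend to zero.}
We use the standard argument behind the shrinking lemma (compare \cite{TY96}, \cite{LM97}). The family $\MG$ is normal, since its members other than the identity omit $K_\infty$. If a sequence of distinct $g_m\in\MG$ had a non-constant limit, then by Hurwitz's theorem the sets $g_m(\Int K_\infty)$ would share a point for large $m$, contrary to Step 2. Hence, given $\varepsilon>0$, only finitely many $g\in\MG$ satisfy $\diam g(K_\infty)>\varepsilon$. Each of these is uniformly continuous on $K_\infty$, so it satisfies $\diam g(D)>\varepsilon$ for only finitely many components $D$ of $\Int K_\infty$.

Thus $F(f)$ is sparse. A non-empty Fatou set is dense, so $J(f)$ is a Sierpi\'{n}ski carpet by Theorem \ref{thm:whyburn}.
\end{proof}

\subsection{Area and dimension}

\begin{proof}[Proof of Theorem \ref{thm:area}]
Let $Q_c$ be either of the polynomials in Theorem \ref{thm:BC}, let $P=P_\alpha$ be given by Theorem \ref{thm:siegel}, and let $f$ be the map just constructed. The carpet $J(f)$ contains the quasiconformal image $K_0$ of $J(Q_c)$, so it has positive area. The map $f$ has a Siegel disk in $K_\infty$, and by Step 1 it has no other periodic Fatou component.

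Suppose that $Q_c$ has a Cremer fixed point. The corresponding fixed point of $f$ lies in $K_0\subset J(f)$. It is not repelling, since being repelling is invariant under topological conjugacy, and it is not parabolic, since $f$ has no parabolic basin. So it is a Cremer point.

Suppose that $Q_c$ is infinitely renormalizable. Each of its renormalizations can be restricted to an arbitrarily small neighborhood of its filled Julia set, and the hybrid conjugacy then carries it to a renormalization of $f$ of the same period. So $f$ is infinitely renormalizable.
\end{proof}

For the Cremer and infinitely renormalizable cases alone, one may take $P(z)=z^2$ instead. These two cases then require neither \S\ref{sec:siegel} nor Theorem \ref{thm:radius}.

\begin{proof}[Proof of Theorem \ref{thm:dim}]
For generic $c\in\partial M$, the polynomial $Q_c$ is non-renormalizable and all its cycles in $\C$ are repelling, so $K(Q_c)=J(Q_c)$ has zero area by \cite{Ly91}. Generically this set also has Hausdorff dimension two \cite[Theorem B]{Sh98}. Construct $f$ from such a $c$ and $P(z)=z^2$. Quasiconformal maps preserve zero area and Hausdorff dimension two \cite{GV73}. So $K_0\cup\partial K_\infty$ has zero area, and the carpet $J(f)\supset K_0$ has dimension two.

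When $J(f)\neq\EC$, the orbit of almost every point of $J(f)$ converges to the post-critical set \cite[\S3.3]{Mc94}. Since $f(S)\subset K_0\cup K_\infty$, such an orbit eventually remains in $U_0\cup U_\infty$. It cannot pass from one of these disks to the other, because $V_0\cap V_\infty=\emptyset$. So it lands in $K_0\cup\partial K_\infty$. The iterated preimages of this set have zero area, and hence so does $J(f)$.
\end{proof}

\end{document}
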